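\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\newtheorem*{thmD}{Theorem~D}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal exponents for Brauer characters]{Brauer characters and normal Sylow $p$-subgroups: the optimal exponents}
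\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20C20; Secondary 20C15, 20C33, 20D15}
\keywords{Brauer characters; $p$-parts of character degrees; normal Sylow $p$-subgroups; large orbits}

\begin{abstract}
For every prime $p$, we find all real numbers $\mu$ such that the inequalities $\varphi(1)_p^{\mu}\le |G:\ker(\varphi)|_p$, for all irreducible $p$-Brauer characters $\varphi$, force a finite group $G$ to have a normal Sylow $p$-subgroup. They are the numbers $\mu>7$ if $p=2$, $\mu>2$ if $p=3$, and $\mu>p/(p-1)$ if $p\ge5$. We also solve this problem for $p$-solvable groups, by determining the best possible exponent in the large orbit theorem of Passman and Isaacs.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $G$ a finite group. As usual, $\Irr(G)$ and $\IBr(G)$ denote the sets of irreducible ordinary and $p$-Brauer characters of $G$, and $n_p$ is the $p$-part of a positive integer $n$. We say that $G$ is \emph{$p$-closed} if it has a normal Sylow $p$-subgroup.

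By the modular It\^o--Michler theorem \cite{Michler}, $G$ is $p$-closed exactly when $\varphi(1)_p=1$ for every $\varphi\in\IBr(G)$. Tong-Viet \cite{TV} showed that it is enough for these $p$-parts to be small. For a real number $\mu$, consider the condition
\begin{equation}\tag{$*_\mu$}
\varphi(1)_p^{\mu}\le |G:\ker(\varphi)|_p\quad\text{for all }\varphi\in\IBr(G),
\end{equation}
which becomes weaker as $\mu$ decreases. Theorem A of \cite{TV} says that a $p$-solvable group satisfying $(*_2)$ is $p$-closed. Theorem B of \cite{TV} gives the same conclusion for arbitrary groups, with $\mu=9$ if $p=2$, $\mu=3$ if $p=3$, and $\mu=2$ if $p\ge5$. Bessenrodt and Yang \cite{BY} later completed the underlying result on simple groups, but we know of no improvement of these exponents.

We determine the exact range of $\mu$ in both theorems, for all primes. Put
\[
\sigma_p=\begin{cases}
18/11&\text{if $p=2$},\\
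(p+1)/p&\text{if $p$ is a Mersenne prime},\\
1&\text{otherwise}.
\end{cases}
\]

\begin{thmA}
Let $p$ be a prime and let $\mu>\sigma_p$. A finite $p$-solvable group satisfies $(*_\mu)$ if and only if it has a normal Sylow $p$-subgroup. For $\mu=\sigma_p$ this is false, even for solvable groups.
\end{thmA}

For arbitrary groups the threshold is larger, and it is governed by a short list of simple groups. Put
\[
\gamma_p=\begin{cases}
7&\text{if $p=2$},\\
2&\text{if $p=3$},\\
p/(p-1)&\text{if $p\ge5$}.
\end{cases}
\]
Let $\cX_2=\{\mathrm M_{22}\}$ and $\cX_3=\{\Alt(7)\}$. For $p\ge5$, let $\cX_p$ consist of the groups $\PSL_p^\epsilon(q)$ with $p\mid q-\epsilon$, where $\epsilon=1$ for linear groups and $\epsilon=-1$ for unitary groups.

\begin{thmB}
Let $p$ be a prime and let $\mu>\gamma_p$. A finite group satisfies $(*_\mu)$ if and only if it has a normal Sylow $p$-subgroup. For $\mu=\gamma_p$ this is false, but it remains true for groups with no composition factor in $\cX_p$.
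\end{thmB}

The counterexamples $\mathrm M_{22}$ and $\Alt(7)$ for $p=2$ and $p=3$ were already pointed out in \cite{TV}. For $p\ge5$ we use $\PGL_p(q)$ with $(q-1)_p=p$.

Theorem A depends on a result about orbits. Extending work of Passman \cite{Passman}, Isaacs \cite{Isaacs} proved that if a nontrivial $p$-group $P$ acts faithfully on a $p'$-group $H$, then $|\bfC_P(x)|\le(|P|/p)^{1/p}$ for some $x\in H$. It is classical that there is a regular orbit when $p$ is odd and not a Mersenne prime. For Mersenne primes, Keller and Riedl \cite{KR} recently computed the largest orbits of the iterated wreath products of $C_p$ on their natural modules. We need the optimal exponent over all $p$-groups.

\begin{thmC}
Let a finite $p$-group $P$ act faithfully on a finite $p'$-group $H$. Then $|P|\le|P:\bfC_P(x)|^{\sigma_p}$ for some $x\in H$. In particular,
\[
|\bfC_P(x)|\le|P|^{7/18}\ \text{ if $p=2$},\qquad
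|\bfC_P(x)|\le|P|^{1/(p+1)}\ \text{ if $p$ is odd}.
\]
For no prime $p$ can $\sigma_p$ be replaced by a smaller number.
\end{thmC}

For ordinary characters, the condition with exponent $2$ was studied by Qian \cite{Qian}. When $p\ge5$, our proof gives the threshold in that setting too.

\begin{thmD}
Let $p\ge5$ be a prime and let $p/(p-1)<\mu\le2$. A finite group $G$ has a normal Sylow $p$-subgroup if and only if $\chi(1)_p^\mu\le|G:\ker(\chi)|_p$ for all $\chi\in\Irr(G)$. For $\mu=p/(p-1)$ this is false.
\end{thmD}

The kernels matter in these statements. For every $p$, Keller \cite[Theorem B]{Keller} gives a faithful action of $P=C_p\times C_p$ on a solvable $p'$-group $H$ with no regular orbit on the classes of $H$, and hence none on $\Irr(H)$. Then $G=H\rtimes P$ has $\OO_p(G)=1$ and $\varphi(1)_p^2\le|G|_p$ for all $\varphi\in\IBr(G)$. So $\ker(\varphi)$ cannot be replaced by $\OO_p(G)$ in Theorem A, nor in Theorem B when $p\ge5$. Bounding $|G:\OO_p(G)|_p$ is the subject of \cite{BY}, and we do not address that problem.

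We prove Theorem C in Section~\ref{sec:orbits} and treat simple groups in Section~\ref{sec:simple}. Theorems A, B and D, which depend on the classification of finite simple groups, are proved in Section~\ref{sec:main}.

\section{Orbit sizes of $p$-groups}\label{sec:orbits}

In this section logarithms are to base $p$. If $Q$ acts on a set, then $x^Q$ is the orbit of a point $x$ and $\bfC_Q(x)$ is its stabilizer. We begin with two standard lemmas.

\begin{lemma}\label{lem:known}
Let $P$ be a $p$-group and $V$ a faithful irreducible $\FF_rP$-module, where $r\ne p$ is a prime.
\begin{enumerate}
\item[(i)] If $V$ is primitive, then either $P$ is cyclic, or $p=2$ and $P$ is generalized quaternion, or $p=2$ and $P$ is dihedral or semidihedral of order at least $16$.
\item[(ii)] If $p$ is odd and not a Mersenne prime, then $P$ has a regular orbit on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
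In (i) every abelian normal subgroup of $P$ is cyclic, so \cite[Corollary 1.3]{MW} applies. For (ii), see \cite[Theorem 4.4]{MW}.
\end{proof}

\begin{lemma}\label{lem:split}
Let $Q$ act on nonempty finite sets $\Omega_1$ and $\Omega_2$, faithfully on $\Omega_1\times\Omega_2$. Let $B$ be the kernel of the action on $\Omega_1$ and let $A=Q/B$. For $(x,y)\in\Omega_1\times\Omega_2$, let $m(x,y)$ be the number of $B$-orbits contained in the $\bfC_Q(x)$-orbit of $y$. Then $B$ is faithful on $\Omega_2$, and
\[
|(x,y)^Q|=m(x,y)\,|x^A|\,|y^B|.
\]
If $(x,y)$ is $Q$-conjugate to $(x,y')$ for some $y'\notin y^B$, then $m(x,y)>1$.
\end{lemma}

\begin{proof}
We have $|(x,y)^Q|=|x^A|\,|y^{\bfC_Q(x)}|$. As $B\unlhd\bfC_Q(x)$, the $B$-orbits in $y^{\bfC_Q(x)}$ all have the same size. The other assertions are clear.
\end{proof}

For odd primes we choose the support of a vector at random. Call a random subset $Y$ of a finite set \emph{balanced} if each point lies in $Y$ with probability $1/(p+1)$. No independence is assumed.

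Let $D$ be a subgroup of a direct product of $k$ finite groups. For $Y\subseteq\{1,\dots,k\}$, let $D(Y)$ consist of the elements of $D$ whose components outside $Y$ are trivial. Let $D_i$ consist of the elements whose first $i$ components are trivial. Then $D(Y)\cap D_{i-1}=D(Y)\cap D_i$ for $i\notin Y$, so $|D(Y)|\le\prod_{i\in Y}|D_{i-1}:D_i|$. Taking expectations, we get
\begin{equation}\label{eq:code}
\EE\log|D(Y)|\le\frac{\log|D|}{p+1}\qquad\text{if $Y$ is balanced}.
\end{equation}

\begin{lemma}\label{lem:random}
Let $T$ be a $p$-subgroup of $\Sym(\Omega)$, where $\Omega$ is finite and nonempty. There is a balanced random subset $Z$ of $\Omega$ whose setwise stabilizer $T_Z$ satisfies
\[
\EE\log|T_Z|\le\frac{\log|T|}{p+1}.
\]
\end{lemma}

\begin{proof}
We use induction on $|\Omega|$, the case $|\Omega|=1$ being trivial. Suppose that $\Omega$ is the disjoint union of nonempty invariant sets $\Omega_1$ and $\Omega_2$, and let $B$ be the kernel of $T$ on $\Omega_1$. By induction choose $Z_1\subseteq\Omega_1$ for $T/B$ and $Z_2\subseteq\Omega_2$ for $B$. Then $Z=Z_1\cup Z_2$ works, since $|T_Z|\le|(T/B)_{Z_1}|\,|B_{Z_2}|$.

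Now let $T$ be transitive. A point stabilizer has index $p$ in some subgroup of $T$, so $T$ preserves a partition of $\Omega$ into blocks of size $p$. Let $D$ be the kernel of the action on the blocks. By induction, choose a balanced random set $Y$ of blocks for $T/D$. Form $Z$ by picking one point uniformly at random from each block \emph{not} in $Y$. Each point lies in $Z$ with probability $\frac p{p+1}\cdot\frac1p$, so $Z$ is balanced.

The group $T_Z$ stabilizes $Y$. An element of $D$ which fixes a point of a block fixes that block pointwise, so $T_Z\cap D=D(Y)$. Thus $|T_Z|\le|(T/D)_Y|\,|D(Y)|$, and the result follows from \eqref{eq:code} and the choice of $Y$.
\end{proof}

\begin{theorem}\label{th:odd}
Let $p$ be odd, let $P$ be a $p$-group, and let $V$ be a faithful irreducible $\FF_rP$-module, where $r\neq p$ is a prime. Then $|\bfC_P(v)|\le|P|^{1/(p+1)}$ for some $v\in V$.
\end{theorem}

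\begin{proof}
Write $V=W_1\oplus\dots\oplus W_k$, where $P$ permutes the nonzero subspaces $W_i$ and $k\ge1$ is as large as possible. The stabilizer of $W_i$ induces a primitive irreducible group on $W_i$. By Lemma~\ref{lem:known}(i) this group is cyclic, so it acts semiregularly on $W_i\setminus\{0\}$.

Let $D$ be the kernel of the action of $P$ on $\{W_1,\dots,W_k\}$, and let $Y\subseteq\{1,\dots,k\}$ be given by Lemma~\ref{lem:random} for $P/D$. Let $v$ be a vector whose $i$th component is zero precisely when $i\in Y$. Then $\bfC_P(v)$ stabilizes $Y$ and $\bfC_D(v)=D(Y)$. By \eqref{eq:code}, the expected value of $\log|\bfC_P(v)|$ is at most $(\log|P|)/(p+1)$.
\end{proof}

We turn to $p=2$. The induction follows the pattern of \cite{Passman,Isaacs}, and as in \cite{Keller} it keeps track of more than one orbit. For a $2$-group $P$ acting faithfully on $V$ and for $v\in V$, define the integer
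\[
s_P(v)=18\log|v^P|-11\log|P|=7\log|P|-18\log|\bfC_P(v)|.
\]
We want a vector with $s_P(v)\ge0$. We say that the linear group $P$ has
\begin{itemize}
\item \emph{type} 1 if it has an orbit on which $s_P\ge11$;
\item \emph{type} 2 if it has two orbits on which $s_P\ge2$;
\item \emph{type} 3 if it has three orbits on which $s_P\ge0$.
\end{itemize}
We call $P$ \emph{good} if it has at least one of these types. We call $P$ \emph{exceptional} if $V=\FF_3^n$ with $n\in\{1,2,4,8\}$ and $P$ is a Sylow $2$-subgroup of $\GL(V)$.

To describe the exceptional groups, let $\Gamma$ be the group of order $16$ of all maps $u\mapsto\alpha u^{3^j}$ of $\FF_9$, where $\alpha\ne0$. Sending such a map to $\alpha^4$ defines a homomorphism $\eta:\Gamma\to\{\pm1\}$. For $k$ a power of $2$, let $T_k$ be a Sylow $2$-subgroup of $\Sym(k)$, and let $P_k=\Gamma\wr T_k$ act on $\FF_9^k$. Then $|P_k|=2^{5k-1}$, so $P_k$ is a Sylow $2$-subgroup of $\GL_{2k}(3)$. It has the subgroup
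\[
K_k=\{(g_1,\dots,g_k)\pi\in P_k:\ \eta(g_1)\cdots\eta(g_k)=1\}
\]
of index $2$. The vectors $x_k=(1,1,\dots,1)$ and $z_k=(0,1,\dots,1)$ lie in different $P_k$-orbits, of sizes $8^k$ and $k8^{k-1}$. This gives the following values.
\begin{equation}\label{eq:table}
\begin{array}{c|rrrr}
k&1&2&4&8\\\hline
s_{P_k}(x_k)&10&9&7&3\\
s_{P_k}(z_k)&-44&-27&-11&3
\end{array}
\end{equation}
For $P=\{\pm1\}$ acting on $\FF_3$ we have $s_P(1)=7$. So every exceptional group has a vector with $s_P\ge7$.

\begin{lemma}\label{lem:closure}
A normal subgroup of $P_k$ which contains the stabilizer of $x_k$ contains $K_k$.
\end{lemma}

\begin{proof}
The stabilizer contains $T_k$ and the map $u\mapsto u^3$ in each coordinate. The $\Gamma$-conjugates $u\mapsto\alpha^2u^3$ of this map generate $\ker(\eta)$. In $P_k/\ker(\eta)^k\cong\{\pm1\}\wr T_k$, the normal closure of the transitive group $T_k$ contains all tuples with product $1$.
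\end{proof}

\begin{theorem}\label{th:two}
Let $r$ be an odd prime and $V\ne0$ a finite vector space over $\FF_r$. Then every $2$-subgroup $P$ of $\GL(V)$ is good or exceptional. In particular, $s_P(v)\ge0$ for some $v\in V$.
\end{theorem}

\begin{proof}
We use induction on $\dim V$.

\medskip
(1) \emph{Suppose that $V$ is reducible.} Write $V=W_1\oplus W_2$ with nonzero submodules $W_i$. Put $B=\bfC_P(W_1)$ and $A=P/B$. Induction applies to $A$ on $W_1$ and to $B$ on $W_2$, and Lemma~\ref{lem:split} gives
\[
s_P(x,y)=s_A(x)+s_B(y)+18\log m(x,y).
\]
If $A$ is good, then fixing $y$ with $s_B(y)\ge0$ shows that $P$ has the same type. So let $A$ be exceptional, and choose $x$ with $s_A(x)\ge7$. If $B$ is exceptional or has type 1, then $P$ has type 1. Otherwise there are $y_1,y_2$ in different $B$-orbits with $s_B(y_i)\ge0$, and so $s_P(x,y_i)\ge7$. If these two vectors lie in different $P$-orbits, then $P$ has type 2. If not, then $m(x,y_1)\ge2$ and $P$ has type 1.

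\medskip
(2) \emph{Suppose that $V$ is irreducible and primitive.} We apply Lemma~\ref{lem:known}(i). If $P=1$, then $P$ has type 3. If $|P|=2$, then $\dim V=1$, and $P$ is exceptional for $r=3$ and has type 2 for $r>3$. If $P$ is cyclic or generalized quaternion of order at least $4$, then its involution acts as $-1$. Hence $P$ has a regular orbit and has type 1.

In the remaining cases $|P|\ge16$, and a cyclic subgroup of index $2$ acts semiregularly on $V\setminus\{0\}$. So $|\bfC_P(v)|\le2$ and $s_P(v)\ge10$ for all $v\ne0$. Thus $P$ is good unless $|P|=16$ and $V\setminus\{0\}$ is a single orbit of size $8$, in which case $P$ is exceptional.

\medskip
(3) \emph{From now on, $V$ is irreducible and imprimitive.} Then $V=W_1\oplus W_2$, where a subgroup $Q$ of index $2$ stabilizes both summands and the other elements of $P$ interchange them. Identify $W_2$ with $W=W_1$ by means of an element of $P\setminus Q$. If $A$ is the group induced by $Q$ on $W$, then $P\le A\wr C_2$, and $Q\le A\times A$ projects onto both factors. The kernels of the two projections are $1\times B$ and $B\times1$ for some $B\unlhd A$. By induction, each of $A$ and $B$ is good or exceptional on $W$.

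Since $|P|=2|A||B|$, Lemma~\ref{lem:split} applied to $Q$ gives
\begin{equation}\label{eq:excess}
s_P(x,y)=s_A(x)+s_B(y)-11+18e(x,y),
\end{equation}
where $e(x,y)$ is the nonnegative integer defined by
\[
2^{e(x,y)}=m(x,y)\,|(x,y)^P|/|(x,y)^Q|.
\]
We will use two observations.
\begin{enumerate}
\item[(a)] Elements of $Q$ preserve the ordered pair $(x^A,y^A)$, and elements of $P\setminus Q$ reverse it. So if $x^A\ne y^A$, then $e(x,y)\ge1$ and $s_P(x,y)\ge s_A(x)+s_B(y)+7$.
\item[(b)] If $e(x,y)=0$ and $y'\notin y^B$, then $(x,y)$ and $(x,y')$ lie in different $P$-orbits.
\end{enumerate}

If $B$ is exceptional, then $A=B$ and $P=A\wr C_2$. For $\dim W=1$ we have $s_P(1,0)=s_P(1,1)=3$, so $P$ has type 2. For $\dim W\in\{2,4\}$, the group $P$ is exceptional. For $\dim W=8$, it has type 2 by \eqref{eq:table}. We may therefore assume that $B$ is good and not exceptional.

\medskip
(4) \emph{Suppose that $A$ is good.} If $A$ has type 3, choose $y$ with $s_B(y)\ge0$. Two of the $A$-orbits with $s_A\ge0$ do not contain $y$. By (a) they give two $P$-orbits with $s_P\ge7$.

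Next let $A$ have type 2. If $B$ has type 1 or 2, we can choose $x$ and $y$ in different $A$-orbits with $s_A(x)\ge2$ and $s_B(y)\ge2$, and then $s_P(x,y)\ge11$. Otherwise let $y_1,y_2,y_3$ represent three $B$-orbits with $s_B\ge0$. There is an orbit $x^A$ with $s_A(x)\ge2$ which contains at most one of them, say $y_1,y_2\notin x^A$. Then $s_P(x,y_i)\ge9$ for $i=1,2$. If these two vectors are not $P$-conjugate, then $P$ has type 2. If they are, then they are $Q$-conjugate by (a). In that case $e(x,y_1)\ge2$, and $P$ has type 1.

Finally let $A$ have type 1, with $s_A(x)\ge11$. Let $B$ have type $j$, as witnessed by $y_1,\dots,y_j$. If some $e(x,y_i)$ is positive, then $P$ has type 1. Otherwise $P$ has type $j$, by \eqref{eq:excess} and (b).

\medskip
(5) \emph{Suppose that $A$ is exceptional.} Then $|A:B|=2^h$ with $h\ge1$. If $\dim W=1$, then $B=1$ and $s_P(1,0)\ge14$ by (a). So let $A=P_k$ with $k\in\{1,2,4\}$. Put $x=x_k$, $z=z_k$, $X=x^A$ and $a=s_A(x)\ge7$.

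We may assume that $e(x,y)=0$ whenever $s_B(y)\ge0$, as otherwise $s_P(x,y)\ge14$. Such a vector $y$ exists, and it lies in $X$ by (a). Since $B\unlhd A$, the function $s_B$ is constant on $X$. Hence $e(x,y)=0$ for all $y\in X$.

Let $H=\bfC_A(x)B$, so that $t=|A:H|$ is the number of $B$-orbits on $X$. We claim that $H\unlhd A$. Let $C$ be the stabilizer of $(x,0)$ in $Q$. Then $C(B\times1)$ is the preimage of $H$ under the first projection, so it has index $t$ in $Q$. Therefore the image $L$ of $C$ under the second projection has index $t$ in $A$. As $m(x,y)=1$ for all $y\in X$, the group $L$ stabilizes every $B$-orbit on $X$. So $L$ lies in every conjugate of $H$, and comparing indices proves the claim. By Lemma~\ref{lem:closure}, $K_k\le H$ and $t\le2$.

For $y\in X$ we have $s_B(y)=a+11h-18\log t$. By \eqref{eq:excess} and (b), $P$ has $t$ orbits on which
\[
s_P=2a+11(h-1)-18\log t.
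\]
So $P$ has type 1 if $t=1$, and type 2 if $t=2$ and $h\ge2$.

It remains to consider $t=2$ and $h=1$. Here $B=K_k$, and the two orbits just found have $s_P=2a-18$. If $k=1$, this value is $2$ and $P$ has type 2. Since $\bfC_A(z)$ contains a coordinate copy of $\Gamma$, we have $z^B=z^A$, and so $s_B(z)=s_A(z)+11$. By (a),
\[
s_P(x,z)\ge a+s_A(z)+18.
\]
By \eqref{eq:table}, the right side is $14$ if $k=4$, so $P$ has type 1. If $k=2$, then both the right side and $2a-18$ are $0$, so $P$ has type 3.
\end{proof}

The next lemma provides the extremal examples.

\begin{lemma}\label{lem:examples}
For every prime $p$ there are a $p$-group $P\ne1$ and a finite faithful irreducible $P$-module $V$ of $p'$-order such that $|v^P|^{\sigma_p}\le|P|$ for all $v\in V$.
\end{lemma}

\begin{proof}
If $\sigma_p=1$, take $P=C_p$. If $p$ is a Mersenne prime, let $P=\FF_{p+1}^\times\wr C_p$, of order $p^{p+1}$, act on $V=\FF_{p+1}^p$. A vector with $j$ nonzero coordinates has at most $p^{j+1}$ conjugates if $j<p$, and $p^p$ conjugates if $j=p$.

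If $p=2$, let $P=K_4$, of order $2^{18}$, act on $V=\FF_9^4$. The $2^{12}$ vectors $(u_1,\dots,u_4)$ with no zero coordinate fall into two invariant sets of size $2^{11}$, according to the value of $(u_1u_2u_3u_4)^4$. There are $2^{11}$ vectors with exactly one zero coordinate, and $417$ other vectors. So no orbit has more than $2^{11}$ elements.

In the last two cases the coordinate subspaces are pairwise nonisomorphic irreducible modules for $(\FF_{p+1}^\times)^p$ and $\ker(\eta)^4$, respectively, and $P$ permutes them transitively. Hence $V$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem C]
By the lemma of Hartley and Turull \cite{HT}, which is used in the same way in \cite{Isaacs}, $P$ acts on an abelian group that is isomorphic to $H$ as a $P$-set. So we may assume that $H$ is abelian. By coprime action, $P$ is faithful on the subgroup generated by the elements of prime order, and this subgroup is a direct sum of irreducible modules. By Lemma~\ref{lem:split} and induction on $|H|$, we may assume that $H$ is irreducible. The inequality now follows from Lemma~\ref{lem:known}(ii) and Theorems~\ref{th:odd} and~\ref{th:two}. It is sharp by Lemma~\ref{lem:examples}.
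\end{proof}

\section{Brauer character degrees of simple groups}\label{sec:simple}

Let $\nu$ be the $p$-adic valuation. For a nonabelian simple group $S$ of order divisible by $p$, we write
\[
a=\nu(|S|),\qquad c=\nu(|\Out(S)|),\qquad c(\theta)=\nu(|\Out(S)_\theta|),
\]
where $\Out(S)_\theta$ is the stabilizer of $\theta\in\IBr(S)$. An ordinary irreducible character of $p$-defect zero vanishes on the $p$-singular elements and restricts to an irreducible Brauer character. We identify it with that restriction.

\begin{lemma}\label{lem:simple}
Let $S$ be a nonabelian simple group of order divisible by $p$.
\begin{enumerate}
\item[(i)] If $p\ge5$, then $S$ has a character of $p$-defect zero.
\item[(ii)] Unless $(S,p)$ is $(\mathrm M_{22},2)$, $(\Alt(7),2)$ or $(\Alt(7),3)$, there is $\theta\in\IBr(S)$ with $a+c<2\nu(\theta(1))$.
\item[(iii)] The irreducible $2$-Brauer characters of $\mathrm M_{22}$ have degrees $1$, $10$, $10$, $34$, $70$, $70$, $98$, and the outer automorphism interchanges the two of degree $70$. The irreducible $3$-Brauer characters of $\Alt(7)$ have degrees $1$, $6$, $10$, $10$, $13$, $15$. Also, $\Alt(7)$ has an irreducible $2$-Brauer character of degree $20$.
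\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is \cite[Corollary 2]{GO}. Part (ii) is \cite[Theorem 2.5]{TV}, as corrected and completed in \cite[Theorem 3.9]{BY}. For (iii), see \cite{JLPW}.
\end{proof}

Let $S=L/\bfZ(L)$ be of Lie type in characteristic $r$, where $L=\mathbf G^F$ for a simple simply connected algebraic group $\mathbf G$ and a Steinberg endomorphism $F$. Let $q$ be the absolute value of the eigenvalues of $F$ on the character lattice of an $F$-stable maximal torus. Write $q=r^f$, or $q^2=r^f$ for the Suzuki and Ree groups. By \cite[Theorem 2.5.12]{GLS}, $|\Out(S)|=dfg$, where $g$ divides $6$ and $d$ is the order of the normal subgroup of diagonal automorphisms. For $p\ge5$, the quotient of $\Out(S)$ by this subgroup has a normal cyclic Sylow $p$-subgroup, generated by a field automorphism. Moreover, a prime $p\ge5$ can divide $d$ only if $S=\PSL_n^\epsilon(q)$, where $d=(n,q-\epsilon)$.

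We recall some facts from \cite[Chapters 3 and 7]{Carter}. Let $\mathbf T$ be an $F$-stable maximal torus with character lattice $X$ and Weyl group $W$, and let $T=\mathbf T^F$. Give $X\otimes\mathbb R$ a $W$-invariant Euclidean norm. Then $F$ acts as $q\omega$ for an isometry $\omega$, and
\[
\Irr(T)\cong X/(F-1)X,\qquad \bfN_L(\mathbf T)/T\cong\bfC_W(\omega).
\]
If $\lambda\in\Irr(T)$ is in general position, that is, has trivial stabilizer in $\bfC_W(\omega)$, then the Deligne--Lusztig character $\pm R_{\mathbf T}(\lambda)$ is irreducible of degree $|L:T|_{r'}$. It lies over $\lambda|_{\bfZ(L)}$ and determines $(\mathbf T,\lambda)$ up to $L$-conjugacy. Deligne--Lusztig characters are fixed by diagonal automorphisms, since they are restrictions of Deligne--Lusztig characters under a regular embedding; see \cite[Section 2.3]{GM}.

The next lemma is essentially contained in the proof of \cite[Theorem 3.6]{MNR}. We give a direct proof of the form that we need.

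\begin{lemma}\label{lem:field}
Let $S$ be as above, and let $p\ge5$ satisfy $p\ne r$, $p\nmid d$ and $p\mid f$. Then $S$ has a character of $p$-defect zero whose stabilizer in $\Out(S)$ is a $p'$-group.
\end{lemma}

\begin{proof}
Write $F=\tau\phi^f$. Here $\phi$ is the standard Frobenius endomorphism over $\FF_r$, or the exceptional isogeny for the Suzuki and Ree groups, and $\tau$ is a graph automorphism commuting with $\phi$, with $\tau^6=1$. Put $F_0=\tau^p\phi^{f/p}$ and $q_0=q^{1/p}$. Then $F_0^p=F$, and $F_0$ induces a field automorphism of order $p$ on $S$.

Let $\ell$ be the least length of a nonzero weight. We claim that there are a torus $\mathbf T$ with $p\nmid|T|$ and a nonzero element $\lambda$ of the root lattice, with trivial stabilizer in $\bfC_W(\omega)$, such that
\begin{equation}\label{eq:short}
(q_0+1)\|\lambda\|<(q-1)\ell.
\end{equation}
Note that $q\ge q_0^5$. For the Suzuki and Ree groups $q_0\ge\sqrt2$, so \eqref{eq:short} holds if $\|\lambda\|\le\sqrt2\,\ell$. For the other groups $q_0\ge2$, so it holds if $\|\lambda\|\le10\ell$. For the classical root systems we use the usual coordinates $e_i$, in which $\ell\ge1/\sqrt2$.

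For $S=\PSL_n^\epsilon(q)$, take $\omega=\epsilon w$, where $w$ is the cycle $(1,\dots,n)$ or $(1,\dots,n-1)$. The torus orders are $(q^n-\epsilon^n)/(q-\epsilon)$ and $q^{n-1}-\epsilon^{n-1}$. A common prime divisor of these divides $d$, so one of them is prime to $p$. In both cases $\lambda=e_1-e_2$ works.

In types $B_n$ and $C_n$, take $\omega$ to be a signed $n$-cycle, so that $|T|=q^n\pm1$ with either sign available. In type $D_n^\epsilon$, take a signed permutation of cycle type $(n)$ or $(n-1,1)$, with $e_1$ in the long cycle. The available orders are
\[
q^n-\epsilon,\qquad(q^{n-1}-1)(q-\epsilon),\qquad(q^{n-1}+1)(q+\epsilon).
\]
If $p$ divided all three, then $q\equiv\epsilon$ and $q\equiv-\epsilon\pmod p$, which is impossible. In all these cases, an element of $\bfC_W(\omega)$ fixing $e_1$ fixes every $e_i$ in the long cycle, and so is trivial. Thus $\lambda=2e_1$ works.

For the exceptional types we use the following table, where $\Phi_i$ is the $i$th cyclotomic polynomial evaluated at $q$, and $\rho$ is the half-sum of the positive roots. In each row the two orders have no common prime divisor greater than $3$.
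\[
\begin{array}{c|c|c}
\text{type}&|T|&\lambda\\\hline
G_2&\Phi_3,\ \Phi_6&\text{a short root}\\
F_4&\Phi_8,\ \Phi_{12}&\text{a short root}\\
E_8&\Phi_{24},\ \Phi_{30}&\text{a root}\\
{}^2B_2&q^2\pm\sqrt2q+1&\text{a short root}\\
{}^2G_2&q^2\pm\sqrt3q+1&\text{a short root}\\
{}^2F_4&q^4+q^2+1\pm\sqrt2q(q^2+1)&\text{a short root}\\\hline
E_7&\Phi_2\Phi_{18},\ \Phi_1\Phi_9&\text{a root}\\\hline
{}^3D_4&\Phi_{12},\ \Phi_3^2&\rho\\
E_6&\Phi_9,\ \Phi_3\Phi_{12}&\rho\\
{}^2E_6&\Phi_{18},\ \Phi_6\Phi_{12}&\rho
\end{array}
\]
In the first six rows $F$ is irreducible on $X\otimes\mathbb Q$: the characteristic polynomial of $\omega$, or of $\omega^2$ for the Suzuki and Ree groups, is cyclotomic. So every nonzero weight has trivial stabilizer in $\bfC_W(\omega)$. In type $E_7$, one of $\pm\omega$ is a Coxeter element. It generates its own centralizer, which acts semiregularly on the roots. In these seven rows $\|\lambda\|\le\sqrt2\,\ell$. In the last three rows $\rho$ lies in the root lattice and has trivial stabilizer in $W$, and $\|\rho\|^2/\ell^2$ is $14$ for $D_4$ and $117/2$ for $E_6$. This proves the claim.

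Every nonzero element of $(F-1)X$ has length at least $(q-1)\ell$. If $1\ne w\in\bfC_W(\omega)$, then $0<\|w\lambda-\lambda\|\le2\|\lambda\|<(q-1)\ell$. So $\lambda$ defines a character of $T$ in general position. It is trivial on $\bfZ(L)$, as $\lambda$ lies in the root lattice. Hence $\theta=\pm R_{\mathbf T}(\lambda)$ is an irreducible character of $S$ of $p$-defect zero.

Suppose that $p$ divides $|\Out(S)_\theta|$. Since the diagonal automorphisms fix $\theta$, so does $F_0$. Then the composite $E$ of $F_0$ with conjugation by a suitable element of $L$ stabilizes $\mathbf T$ and $\lambda|_T$. Thus $E\lambda-\lambda\in(F-1)X$. But $E$ multiplies lengths by $q_0>1$, so
\[
0<\|E\lambda-\lambda\|\le(q_0+1)\|\lambda\|<(q-1)\ell,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{th:simple}
Let $S$ be a nonabelian simple group of order divisible by $p$.
\begin{enumerate}
\item[(i)] If $S\notin\cX_p$, then there is $\theta\in\IBr(S)$ with
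\[
a+c(\theta)+\frac1{p-1}\le\gamma_p\,\nu(\theta(1)).
\]
\item[(ii)] If $S\in\cX_p$ and $p$ is odd, then there are $\theta_1,\theta_2\in\IBr(S)$, not conjugate under $\Aut(S)$, with $a+c\le\gamma_p\,\nu(\theta_i(1))$ for $i=1,2$.
\end{enumerate}
If $p\ge5$, these characters can be chosen to have $p$-defect zero.
\end{theorem}

\begin{proof}
For $p\le3$ this follows from Lemma~\ref{lem:simple}(ii), except when $S=\Alt(7)$. In that case take the character of degree $20$ if $p=2$, and those of degrees $6$ and $15$ if $p=3$.

Let $p\ge5$. Characters of $p$-defect zero exist by Lemma~\ref{lem:simple}(i), and for such a character $\theta$ the inequality in (i) reads
\begin{equation}\label{eq:dz}
(p-1)c(\theta)+1\le a.
\end{equation}
This holds if $c=0$, so we may assume that $c>0$. Then $S$ is of Lie type, and we use the notation above. If $r=p$, then $c=\nu(f)$ and $a\ge f\ge p^c\ge(p-1)c+1$. If $r\ne p$ and $p\nmid d$, then Lemma~\ref{lem:field} provides $\theta$ with $c(\theta)=0$.

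We are left with $S=\PSL_n^\epsilon(q)$, where $p$ divides both $n$ and $q-\epsilon$. Put $u=\nu(q-\epsilon)$. If $q=q_1^{p^j}$, then $q_1\equiv\epsilon\pmod p$ and $u=\nu(q_1-\epsilon)+j$. So $\nu(f)\le u-1$. Since $\nu(q^i-\epsilon^i)=u+\nu(i)$, we obtain
\[
a=(n-1)u+\nu(n!)-\nu(d)\ge(n-1)u,\qquad c\le\nu(d)+u-1\le2u-1.
\]
If $n\ge2p$, then $a\ge(2p-1)u\ge(p-1)c+1$, and \eqref{eq:dz} holds.

Finally let $n=p$, that is, $S\in\cX_p$. Then $a=(p-1)u$ and $c\le u$, so $a+c\le\gamma_pa$. It suffices to find two $\Aut(S)$-orbits of characters of $p$-defect zero. The group $L=\SL_p^\epsilon(q)$ has a cyclic maximal torus $T$ of order $(q^p-\epsilon)/(q-\epsilon)=pM$, where $M$ is prime to $q-\epsilon$. The group $\bfN_L(\mathbf T)/T$ has order $p$ and is generated by the map $t\mapsto t^{\epsilon q}$. So the $M-1$ nontrivial characters of $T/\bfZ(L)$ are in general position. They yield $(M-1)/p$ irreducible characters of $S$ of degree $|L:T|_{r'}$, and these have $p$-defect zero in $S$. They are fixed by the diagonal automorphisms, so each has at most $2f\le q$ conjugates under $\Aut(S)$. As $5\le p\le q+1$, we have
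\[
pM\ge\frac{q^5+1}{q+1}>q(q+1)^2+(q+1)\ge qp^2+p.
\]
Thus $(M-1)/p>q$, and there are at least two orbits.
\end{proof}

The next lemma will show that $p/(p-1)$ is the true threshold.

\begin{lemma}\label{lem:PGL}
Let $p\ge5$, let $q$ be a prime with $q\equiv1+p\pmod{p^2}$, and let $G=\PGL_p(q)$. Then $|G|_p=p^p$, and every nonlinear $\psi\in\Irr(G)\cup\IBr(G)$ is faithful and satisfies $\psi(1)_p\le p^{p-1}$.
\end{lemma}

\begin{proof}
The only proper nontrivial normal subgroup of $G$ is $\PSL_p(q)$, which has index $p$. So nonlinear characters are faithful. Let $H=\GL_p(q)$. As $\nu(q^i-1)=1+\nu(i)$, we have $\nu(|H|)=p+1$ and $\nu(|G|)=p$. We prove the bound on degrees for $H$.

Let $\chi\in\Irr(H)$ lie in the Lusztig series $\mathcal E(H,s)$, and write $C=\bfC_H(s)=\prod_i\GL_{m_i}(q^{d_i})$, where $\sum_i m_id_i=p$. Then $\chi(1)=|H:C|_{q'}\,\xi(1)$ for a unipotent character $\xi$ of $C$. If $s$ is not central, then either $C$ has at least two factors or $C=\GL_1(q^p)$. In both cases $p^2$ divides $|\bfZ(C)|$. Since $\xi(1)$ divides $|C:\bfZ(C)|$, we get $\nu(\chi(1))\le p-1$. If $s$ is central, then $\chi(1)$ is a power of $q$ times $\prod_{i=1}^p(q^i-1)/\prod_h(q^h-1)$, where $h$ runs over the hook lengths of a partition of $p$. So $\nu(\chi(1))\le1$.

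For Brauer characters we use the theory of Dipper and James \cite{DJ}; see also \cite[Section 6]{James} and \cite[Section 4.4]{BDK}. Every irreducible Brauer character of $H$ occurs in the reduction of a member of $\mathcal E(H,s)$ for some $p$-regular $s$. The decomposition matrix of such a series is the Kronecker product of those of the $q^{d_i}$-Schur algebras of degree $m_i$ in characteristic $p$. Since $q\equiv1\pmod p$, these are classical Schur algebras, and they are semisimple if $m_i<p$. In degree $p$, each partition which is not a hook forms a block by itself, and the hooks form a block of weight one, with bidiagonal decomposition matrix \cite[Theorem 6.5]{James}.

Consequently, an irreducible Brauer character of $H$ either lifts to an ordinary character, or is the product of a linear character with one of $\varphi_0,\dots,\varphi_{p-1}$, defined as follows. The unipotent character $\chi_i$ labelled by $(p-i,1^i)$ reduces to $\varphi_i+\varphi_{i-1}$, where $\varphi_{-1}=0$. Now
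\[
\chi_i(1)=q^{i(i+1)/2}\genfrac{[}{]}{0pt}{}{p-1}{i}_q\equiv\binom{p-1}{i}\equiv(-1)^i\pmod p.
\]
Hence $\varphi_i(1)\equiv(-1)^i(i+1)\not\equiv0\pmod p$ for $i\le p-2$. By the $q$-binomial theorem,
\[
\varphi_{p-1}(1)=\sum_{i=0}^{p-1}(-1)^i\chi_i(1)=\prod_{j=1}^{p-1}(q^j-1),
\]
which has $p$-part $p^{p-1}$.
\end{proof}

\section{Normal Sylow $p$-subgroups}\label{sec:main}

We need two more known results on regular orbits.

\begin{lemma}\label{lem:regular}
Let $P$ be a $p$-group.
\begin{enumerate}
\item[(i)] If $P$ acts faithfully and coprimely on a direct product $N$ of nonabelian simple groups, then $P$ has a regular orbit on $\Irr(N)$.
\item[(ii)] If $p$ is odd and $P\le\Sym(k)$, then some subset of $\{1,\dots,k\}$ has trivial stabilizer in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[Corollary 2.8]{Qian} and \cite[Corollary 1]{Gluck}, respectively.
\end{proof}

The following theorem contains the main implications of Theorems A, B and D. The reduction to a unique minimal normal subgroup is the one used in \cite{TV}.

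\begin{theorem}\label{th:main}
Let $G$ be a finite group which is not $p$-closed. Then there is $\varphi\in\IBr(G)$ such that
\[
1<|G:\ker(\varphi)|_p\le\varphi(1)_p^{\gamma_p}.
\]
Moreover:
\begin{enumerate}
\item[(i)] if $G$ is $p$-solvable, then $\gamma_p$ can be replaced by $\sigma_p$;
\item[(ii)] if $G$ has no composition factor in $\cX_p$, then the second inequality can be made strict;
\item[(iii)] if $p\ge5$, then the displayed inequalities also hold for some member of $\Irr(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Passing to a quotient, we may assume that every proper quotient of $G$ is $p$-closed. Then $\OO_p(G)=1$. Also, $G$ has a unique minimal normal subgroup $N$, since otherwise it would embed in a direct product of two $p$-closed groups. Let $P\ne1$ be a Sylow $p$-subgroup of $G$, so that $PN\unlhd G$.

If $N$ is nonabelian, then $\bfC_G(N)=1$. If $N$ is abelian, then it is a $p'$-group, and $\bfC_{PN}(N)=N\times\bfC_P(N)$ is normal in $G$, so $\bfC_P(N)\le\OO_p(G)=1$. In both cases $P$ acts faithfully on $N$.

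For $\lambda\in\IBr(N)$ with stabilizer $P_\lambda$, put
\[
\delta(\lambda)=|P:P_\lambda|\,\lambda(1)_p.
\]
Suppose that $\delta(\lambda)>1$, and let $\varphi\in\IBr(G)$ lie over $\lambda$. Then $\lambda\ne1_N$, so $\varphi$ is faithful. Clifford's theorem, applied to $N\unlhd PN\unlhd G$, shows that $\delta(\lambda)$ divides $\varphi(1)$. If $\lambda$ has $p$-defect zero, the same holds for every ordinary irreducible character over $\lambda$. So it suffices to bound $|P|$ by the appropriate power of some $\delta(\lambda)$. For $p\ge5$, all the characters $\lambda$ chosen below have $p$-defect zero, which gives (iii).

\medskip
(1) \emph{Suppose that $N$ is a $p'$-group.} If $N$ is abelian, apply Theorem C to the action of $P$ on $\Irr(N)$. If not, apply Lemma~\ref{lem:regular}(i). In either case we find $\lambda$ with $|P|\le\delta(\lambda)^{\sigma_p}<\delta(\lambda)^{\gamma_p}$. In particular, (i) holds.

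\medskip
We may now assume that $N=S^k$, where $S$ is a nonabelian simple group of order divisible by $p$, and that $G\le\Aut(S)\wr\Sym(k)$.

\medskip
(2) \emph{Suppose that $S\notin\cX_p$.} Take $\theta$ as in Theorem~\ref{th:simple}(i) and let $\lambda=\theta\times\dots\times\theta$. Then $P_\lambda\le\Aut(S)_\theta\wr\Sym(k)$. Since $\nu(k!)<k/(p-1)$, we have
\[
\nu(|P_\lambda|)<k\Big(a+c(\theta)+\frac1{p-1}\Big)\le\gamma_p\,\nu(\lambda(1)).
\]
Hence $|P|=|P:P_\lambda|\,|P_\lambda|<\delta(\lambda)^{\gamma_p}$. Together with (1), this proves (ii).

\medskip
(3) \emph{Suppose that $S\in\cX_p$ and $p$ is odd.} By Lemma~\ref{lem:regular}(ii), some $Y\subseteq\{1,\dots,k\}$ has trivial stabilizer in the image of $P$ in $\Sym(k)$. Take $\theta_1,\theta_2$ as in Theorem~\ref{th:simple}(ii). Let $\lambda$ have component $\theta_1$ at the positions in $Y$ and $\theta_2$ elsewhere. As $\theta_1$ and $\theta_2$ are not conjugate under $\Aut(S)$, the group $P_\lambda$ stabilizes $Y$, and so $P_\lambda\le\Aut(S)^k$. Therefore $\nu(|P_\lambda|)\le k(a+c)\le\gamma_p\,\nu(\lambda(1))$, and $|P|\le\delta(\lambda)^{\gamma_p}$.

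\medskip
(4) \emph{Suppose that $p=2$ and $S=\mathrm M_{22}$.} Let $\Delta\subseteq\IBr(S)$ consist of the character of degree $34$ and the two of degree $70$. By Lemma~\ref{lem:simple}(iii), we can identify $\Delta$ with $\FF_3$ so that $\Out(S)$ acts as $\{\pm1\}$. The action of $PN/N\le\Out(S)\wr\Sym(k)$ on $\Delta^k\subseteq\IBr(N)$ then becomes a faithful linear action on $\FF_3^k$. By Theorem C there is $\lambda\in\Delta^k$ with $|PN/N|\le|P:P_\lambda|^{18/11}$. Since $\lambda(1)_2=2^k$ and $|N|_2=2^{7k}$, we conclude that
\[
|P|=|PN/N|\,|N|_2\le|P:P_\lambda|^7\lambda(1)_2^7=\delta(\lambda)^7.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
A normal Sylow $p$-subgroup lies in the kernel of every irreducible Brauer character. So in a $p$-closed group these characters have $p'$-degree, and $(*_\mu)$ holds for every $\mu$. Conversely, by Theorem~\ref{th:main}(i), a $p$-solvable group which is not $p$-closed violates $(*_\mu)$ for every $\mu>\sigma_p$.

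For the last assertion, take $P$ and $V$ as in Lemma~\ref{lem:examples}. Let $N=\Irr(V)$ and $G=N\rtimes P$. This solvable group is not $p$-closed, $N$ is its unique minimal normal subgroup, and $\Irr(N)\cong V$ as $P$-modules. As $G/N$ is a $p$-group, Green's theorem \cite[Theorem 8.11]{Navarro} shows that the degree of each $\varphi\in\IBr(G)$ is the size of a $P$-orbit on $V$, and that $\varphi$ is faithful unless it is principal. Hence $G$ satisfies $(*_{\sigma_p})$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We have just seen that $p$-closed groups satisfy $(*_\mu)$ for every $\mu$. The converse follows from Theorem~\ref{th:main} if $\mu>\gamma_p$. It follows from part (ii) of that theorem if $\mu=\gamma_p$ and no composition factor lies in $\cX_p$.

Since $|\mathrm M_{22}|_2=2^7$ and $|\Alt(7)|_3=3^2$, Lemma~\ref{lem:simple}(iii) shows that these groups satisfy $(*_{\gamma_p})$ for $p=2$ and $p=3$, respectively. For $p\ge5$, Dirichlet's theorem provides a prime $q$ as in Lemma~\ref{lem:PGL}, and $\PGL_p(q)$ satisfies $(*_{\gamma_p})$. None of these groups is $p$-closed.
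\end{proof}

\begin{proof}[Proof of Theorem D]
Suppose that $G$ has a normal Sylow $p$-subgroup $P$, and let $\chi\in\Irr(G)$. Then $\chi(1)_p$ is the degree of an irreducible constituent of $\chi_P$, so
\[
\chi(1)_p^\mu\le\chi(1)_p^2\le|P:P\cap\ker(\chi)|=|G:\ker(\chi)|_p.
\]
The converse follows from Theorem~\ref{th:main}(iii), and Lemma~\ref{lem:PGL} shows that it fails for $\mu=p/(p-1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BY} C. Bessenrodt and Y. Yang, On $p$-parts of Brauer character degrees and $p$-regular conjugacy class sizes of finite groups, arXiv:1804.08241.

\bibitem{BDK} J. Brundan, R. Dipper and A. Kleshchev, Quantum linear groups and representations of $\GL_n(\FF_q)$, \emph{Mem. Amer. Math. Soc.} \textbf{149} (2001), no. 706.

\bibitem{Carter} R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, New York, 1985.

\bibitem{DJ} R. Dipper and G. James, The $q$-Schur algebra, \emph{Proc. London Math. Soc.} (3) \textbf{59} (1989), 23--50.

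\bibitem{GM} M. Geck and G. Malle, \emph{The Character Theory of Finite Groups of Lie Type: A Guided Tour}, Cambridge University Press, Cambridge, 2020.

\bibitem{Gluck} D. Gluck, Trivial set-stabilizers in finite permutation groups, \emph{Canad. J. Math.} \textbf{35} (1983), 59--67.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., Providence, RI, 1998.

\bibitem{GO} A. Granville and K. Ono, Defect zero $p$-blocks for finite simple groups, \emph{Trans. Amer. Math. Soc.} \textbf{348} (1996), 331--347.

\bibitem{HT} B. Hartley and A. Turull, On characters of coprime operator groups and the Glauberman character correspondence, \emph{J. Reine Angew. Math.} \textbf{451} (1994), 175--219.

\bibitem{Isaacs} I. M. Isaacs, Large orbits in actions of nilpotent groups, \emph{Proc. Amer. Math. Soc.} \textbf{127} (1999), 45--50.

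\bibitem{James} G. James, The decomposition matrices of $\GL_n(q)$ for $n\le10$, \emph{Proc. London Math. Soc.} (3) \textbf{60} (1990), 225--265.

\bibitem{JLPW} C. Jansen, K. Lux, R. Parker and R. Wilson, \emph{An Atlas of Brauer Characters}, Clarendon Press, Oxford, 1995.

\bibitem{Keller} T. M. Keller, Large orbits of $p$-groups on conjugacy classes, arXiv:2611.05904.

\bibitem{KR} T. M. Keller and J. M. Riedl, Linear group actions with exactly one regular orbit, arXiv:2610.25737.

\bibitem{MNR} G. Malle, G. Navarro and G. R. Robinson, Defect zero characters predicted by local structure, arXiv:1605.04205.

\bibitem{MW} O. Manz and T. R. Wolf, \emph{Representations of Solvable Groups}, Cambridge University Press, Cambridge, 1993.

\bibitem{Michler} G. O. Michler, Brauer's conjectures and the classification of finite simple groups, in: \emph{Representation Theory II}, Lecture Notes in Math. 1178, Springer, Berlin, 1986, 129--142.

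\bibitem{Navarro} G. Navarro, \emph{Characters and Blocks of Finite Groups}, Cambridge University Press, Cambridge, 1998.

\bibitem{Passman} D. S. Passman, Groups with normal solvable Hall $p'$-subgroups, \emph{Trans. Amer. Math. Soc.} \textbf{123} (1966), 99--111.

\bibitem{Qian} G. Qian, A character theoretic criterion for a $p$-closed group, \emph{Israel J. Math.} \textbf{190} (2012), 401--412.

\bibitem{TV} H. P. Tong-Viet, Brauer characters and normal Sylow $p$-subgroups, arXiv:1802.00909.

\end{thebibliography}

\end{document}
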